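\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\Gal{{\rm Gal}}
\newcommand\GL{{\rm GL}}
\newcommand\PGL{{\rm PGL}}
\newcommand\Isom{{\rm Isom}}
\newcommand\Spec{{\rm Spec}}

\title[Very special groups: an elementary proof]
{Groupes tr\`es sp\'eciaux~: une preuve \'el\'ementaire/Very special
groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\noindent
{\sc R\'esum\'e.} Brion et Peyre ont montr\'e qu'un groupe alg\'ebrique
lisse est lin\'eaire r\'esoluble scind\'e d\`es que ses vari\'et\'es
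homog\`enes, sur toutes les extensions du corps de base, ont des points
rationnels. Nous en donnons une preuve courte, qui n'utilise ni la
classification des groupes sp\'eciaux, ni la th\'eorie des groupes
unipotents ploy\'es.

\bigskip \noindent
{\sc Abstract.} Brion and Peyre proved that a smooth algebraic group
is split solvable linear as soon as its homogeneous varieties, over all
extensions of the ground field, have rational points. We give a short
proof, which uses neither the classification of special groups nor
the theory of wound unipotent groups.

\section{Introduction}
\label{sec:int}

Let a smooth algebraic group $G$ over a field $k$ act on a variety $X$.
Rosenlicht showed that some dense open $G$-stable subset of $X$ admits
a dominant invariant morphism $f$ to a variety $Y$, such that
$k(Y) = k(X)^G$ and the generic fiber of $f$ is a homogeneous variety
under $G_{k(Y)}$ (see \cite[Thm.~2]{Rosenlicht} or \cite[Sec.~7]{BGR}).
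Viewed as a rational map on $X$, this morphism is called the rational
quotient. Brion and Peyre determined the groups for which it always
has a rational section \cite[Thm.~2]{BP}:

\begin{theorem}\label{thm:main}
Let $G$ be a smooth algebraic group over $k$. Each of the three
properties below implies the other two.

\begin{enumerate}

\item[{\rm (i)}] The rational quotient of every $G$-variety admits
a rational section.

\item[{\rm (ii)}] We have $X(K) \neq \emptyset$ whenever $K$ is a field
containing $k$ and $X$ is a $G_K$-homogeneous $K$-variety.

\item[{\rm (iii)}] There is a chain of closed subgroups
$1 = G_0 \triangleleft G_1 \triangleleft \cdots \triangleleft G_n = G$
in which every $G_i/G_{i-1}$ is isomorphic to $\bG_a$ or $\bG_m$.

\end{enumerate}

\end{theorem}

Following \cite{BP}, a smooth group with property (ii) is called
\emph{very special}. A group with property (iii) will be called
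\emph{split}. That split groups are very special goes back to
\cite[Thm.~10]{Rosenlicht}; the substance of the theorem is
(ii)$\Rightarrow$(iii).

The proof of this implication in \cite{BP} draws on the theory of
special groups. It uses Serre's theorem that they are connected and
linear \cite{Serre}, Grothendieck's classification of the semisimple
ones \cite{Grothendieck}, the description of special tori by invertible
lattices (see \cite[Thm.~18]{Huruguen}), and a Krull--Schmidt theorem
for integral representations. Over imperfect fields, it also uses
T\^an's theorem that special unipotent groups are split \cite{Tan},
and several results from Tits' theory of wound unipotent groups
(see \cite{Conrad}), on which T\^an's proof rests as well.
Colliot-Th\'el\`ene gave an alternative argument for the step on
lattices \cite{CT}; we know of no other proof of the whole theorem.

The proof in this note needs none of these results, only the four
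textbook facts listed below. Solvability comes from a conic without
rational points, and the splitting of tori from one norm equation.
The main change concerns imperfect fields, where we construct a split
normal subgroup directly. Unless there is a central $\bG_m$,
an Artin--Schreier torsor or a commutator provides a rational curve
with a pole in a unipotent normal subgroup. Row reduction turns it
into a polynomial curve, and a minimal polynomial curve is a
homomorphism from $\bG_a$. T\^an's theorem is recovered along the way
(Remark \ref{rem:tan}).

Some of the ingredients have antecedents. Our treatment of tori is
a geometric form of the argument of \cite{CT}, which uses the same
lattice. Lemma \ref{lem:pole} is in the spirit of \cite[\S 4]{Serre}
and of the fixed point method of \cite{RY}; torsors built from finite
unipotent subgroups and wildly ramified covers occur in \cite{Gille}.
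That a pole forces a unipotent group to contain $\bG_a$ is known from
the work of Tits and Oesterl\'e (see \cite[Chap.~V]{Oesterle}).
Gabber extended this to all linear groups, allowing $\bG_m$ as well,
and Florence and Gille reproved his result by means of residues
\cite{FG}. So the conclusions of Section \ref{sec:unip} are
essentially known, and our contribution there is their short proof.
It starts from the simplest case of the Birkhoff factorization;
see \cite{BCS} for much more general ones.

Section \ref{sec:first} contains the implications
(i)$\Leftrightarrow$(ii)$\Leftarrow$(iii), and shows that very special
groups are connected, linear and solvable. Tori are treated in
Section \ref{sec:tori}, and curves in unipotent groups in
Section \ref{sec:unip}. The proof ends in Section \ref{sec:end}
with an induction on the dimension.

\medskip

\noindent
{\bf Notation and conventions.}
Varieties are integral, separated and of finite type. Algebraic groups
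are group schemes of finite type, and the \emph{linear} ones are those
that are smooth and affine. For $G$ smooth, a $G$-variety $X$ is
\emph{homogeneous} if $X_{\bar k}$ is reduced and $G(\bar k)$ acts
transitively on $X(\bar k)$, where $\bar k$ is an algebraic closure
of $k$. Thus, a $G$-torsor over $k$ is a homogeneous variety as soon as
it is integral, which is automatic if $G$ is connected.

We write $U_n$ for the group of upper triangular $n \times n$ matrices
with diagonal entries $1$; the \emph{unipotent} groups are the closed
subgroups of the $U_n$. A nontrivial quotient of $\bG_a$ or $\bG_m$ is
isomorphic to that group (see \cite[IV.2.1.1]{DG} for $\bG_a$).
Hence the class of split groups is stable under quotients, as well as
under extensions. We will use the following classical results.

\begin{enumerate}

\item[(A)] If $k = \bar k$, a smooth connected algebraic group is an
extension of an abelian variety by a linear group
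\cite[Thm.~8.27]{Milne}.

\item[(B)] If $k = \bar k$, a nontrivial semisimple group $G$ has
a parabolic subgroup $P$ with quotient $\PGL_2$ (any $P$ of semisimple
rank $1$), and $G \to G/P$ has local sections for the Zariski topology
(over the translates of the big cell) \cite[13.13, 14.21]{Borel}.

\item[(C)] A closed subgroup of an affine algebraic group is the
stabilizer of a line in some finite-dimensional representation
\cite[Thm.~4.27]{Milne}.

\item[(D)] A connected solvable linear group $G$ has a unipotent derived
subgroup $\cD(G)$, and contains a torus $T$ which is maximal over every
extension of $k$. If $k$ is perfect, then $G = U \rtimes T$ for any such
$T$, where $U$ is split and unipotent \cite[10.6, 15.5, 18.2]{Borel}.

\end{enumerate}

\section{Proof of Theorem \ref{thm:main}: first reductions}
\label{sec:first}

The easy implications are proved essentially as in \cite[Sec.~3]{BP}
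and \cite[Sec.~5.1]{Brion}.

\smallskip

(ii)$\Rightarrow$(i) A $k(Y)$-point of the generic fiber of $f$ is
a rational section.

\smallskip

(i)$\Rightarrow$(ii) Let $Z$ be a $G_K$-homogeneous $K$-variety.
Since $Z$ and the action descend to a finitely generated subextension
of $K/k$, we may assume that $K = k(Y)$ for a variety $Y$.
After shrinking $Y$, we can spread $Z$ out to a flat separated
$Y$-scheme $X$ of finite type with an action of $G \times Y$.
Then $X$ is integral by flatness, and $k(X)^G = K(Z)^{G_K} = K$ by
homogeneity. So $X \to Y$ is the rational quotient of $X$,
and a rational section gives a $K$-point of $Z$.

\smallskip

(iii)$\Rightarrow$(ii) We may take $K = k$, and argue by induction on
$\dim(G)$. If $G = 1$, then $X = \Spec(k)$. Otherwise, $G$ has a split
normal subgroup $N$ such that $Q = G/N$ is $\bG_a$ or $\bG_m$. Over some
finite Galois extension $L/k$, we have $X_L \simeq G_L/H$. The morphism
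$G_L/H \to G_L/N_L H$ is the categorical quotient by $N_L$ and has an
affine target, so it descends to an equivariant morphism $X \to Y$.
As $Y$ is homogeneous under the commutative group $Q$, it is a torsor
under a quotient of $Q$. By Hilbert's Theorem 90, additive or
multiplicative, $Y$ has a $k$-point. The fiber at this point is an
$N$-homogeneous variety, and has a $k$-point by induction.

\medskip

The rest of the note is devoted to (ii)$\Rightarrow$(iii). It is clear
from the definition that being very special is preserved by field
extensions and by passing to quotient groups; we use this freely.

\begin{lemma}\label{lem:dense}
A very special group $G$ is connected. If $G$ is linear and $k$ is
infinite, then $G(k)$ is dense in $G$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is a closed subgroup of $\GL_n$. The generic
fiber of the $G$-torsor $\GL_n \to \GL_n/G$ is integral, and hence has
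a rational point. So a dense open subset of $\GL_n$ is isomorphic to
a product $Y \times G$, and in particular maps onto $G$. This gives both
assertions for linear $G$. In general, we apply this to the finite
\'etale quotient $G/G^0$, which is therefore trivial.
\end{proof}

Let $t$ be the coordinate on $\bA^1 \subset \bP^1$. We identify the
elements of $G(k(t))$ with rational maps from $\bP^1$ to $G$, and say
that such a map \emph{has a pole} if it is not defined at $\infty$.

\begin{lemma}\label{lem:pole}
Let $G$ be very special, and let $g \in G(k)$ have prime order $\ell$.
Assume that $k$ has characteristic $\ell$, or contains a root of unity
$\zeta$ of order $\ell$. Then some $\gamma \in G(k(t))$ has a pole.
\end{lemma}

\begin{proof}
Let $\sigma(t) = t + 1$ in the first case, and $\sigma(t) = \zeta t$
in the second. This defines an automorphism of $k(t)$ of order $\ell$;
let $K$ be its fixed field. The map $\sigma^i \mapsto g^i$ is a cocycle
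of $\Gal(k(t)/K)$ with values in $G(k(t))$. The associated $G_K$-torsor
is a homogeneous variety by Lemma \ref{lem:dense}, and hence is trivial.
So the cocycle is a coboundary: there is $\gamma \in G(k(t))$ with
\[ \gamma(\sigma(t)) = \gamma(t) \, g. \]
Now $\sigma$ fixes $\infty$. If $\gamma$ were defined there, we would
get $\gamma(\infty) = \gamma(\infty) g$, that is, $g = 1$.
\end{proof}

\begin{lemma}\label{lem:solv}
A very special group $G$ is linear and solvable.
\end{lemma}

\begin{proof}
We may assume that $k = \bar k$. A nonzero abelian variety has points
of every prime order other than the characteristic, and a rational map
from $\bP^1$ to it has no pole. By Lemma \ref{lem:pole}, it is not
very special. Thus $G$ is linear, by (A).

Suppose that $G$ is not solvable. Dividing by the radical, we may assume
that $G$ is semisimple and nontrivial; let $P$ be as in (B).
Let $K = k(a,b)$, where $a,b$ are indeterminates. The smooth conic
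\[ C : \quad x^2 + xy + a y^2 = b z^2 \]
has no $K$-point. Indeed, the form $x^2 + xy + ay^2$ is anisotropic over
$k(a)$, so its value at any nonzero $(x,y) \in K^2$ is nonzero and of even
degree in $b$. Hence $E = \Isom(C,\bP^1_K)$ is a $\PGL_2$-torsor with
no $K$-point. The group $P_K$ acts transitively on $E$ through $\PGL_2$.
Form the associated bundle
\[ X = G_K \times^{P_K} E \longrightarrow (G/P)_K. \]
It is obtained by gluing the products $\Omega_K \times E$, where $\Omega$
runs over the open subsets of $G/P$ on which $G \to G/P$ has a section.
Then $X$ is a $G_K$-homogeneous variety, and none of these products has
a $K$-point. This is a contradiction.
\end{proof}

\section{The case of tori}
\label{sec:tori}

\begin{lemma}\label{lem:tori}
Every very special torus is split.
\end{lemma}

\begin{proof}
Suppose that $T$ is very special and not split. Let $L$ be its splitting
field and $M$ its character group, on which $\Gal(L/k) \neq 1$ acts
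faithfully. After replacing $k$ with an intermediate field, we may assume
that $\Gal(L/k)$ is generated by an element $\sigma$ of prime order $\ell$.
Choose $m_0 \in M$ such that $m = \sigma m_0 - m_0$ is nonzero.
Then $r \mapsto r m$ defines a map of Galois modules
\[ R = \bZ[\sigma]/(1 + \sigma + \cdots + \sigma^{\ell - 1})
\longrightarrow M. \]
It is injective, because $M$ is torsion-free and the nonzero ideals of
the cyclotomic ring $R$ have finite index. As $R$ is the character group
of the torus $S$ of elements of norm $1$ in $L$, we see that $S$ is
a quotient of $T$. So $S$ is very special, and the $S_{k(t)}$-torsor
\[ N_{L(t)/k(t)}(x) = t \]
has a $k(t)$-point $x \in L(t)^{\times}$. Taking degrees in $t$ gives
$\ell \deg(x) = 1$, which is absurd.
\end{proof}

\section{Rational curves in unipotent groups}
\label{sec:unip}

In this section, no group is assumed to be very special. Let $U$ be
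a closed subgroup of $U_n$. We denote by $\cP$ the set of morphisms
$\pi : \bA^1 \to U$ such that $\pi(0) = 1$; it is a subgroup of $U(k[t])$.

\begin{lemma}\label{lem:poly}
If some $\gamma \in U(k(t))$ has a pole, then $\cP \neq 1$.
\end{lemma}

\begin{proof}
Let $\cO$ be the local ring of $\bP^1$ at $\infty$, so that
$k(t) = t k[t] \oplus \cO$. We perform row operations on the matrix
$\gamma$. For $j = 2, \ldots, n$ in turn, subtract from each of the first
$j-1$ rows a $tk[t]$-multiple of the $j$th row, so as to bring the entries
of the $j$th column into $\cO$. This leaves the preceding columns
unchanged. We obtain $\pi \in U_n(k[t])$ such that
\[ \pi(0) = 1 \quad \text{and} \quad \pi \gamma \in U_n(\cO). \]
Moreover $\pi \neq 1$, since $\gamma$ has a pole.

It remains to see that $\pi$ takes its values in $U$. By (C), $U$ is the
stabilizer of a line $kw$ in a representation of $U_n$. Having no
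nontrivial character, $U$ is in fact the stabilizer of $w$. So
$\gamma w = w$, and the vector
\[ \pi w = (\pi \gamma) w \]
has its coordinates in $k[t] \cap \cO = k$. Therefore
$\pi w = \pi(0) w = w$, and $\pi \in \cP$.
\end{proof}

\begin{lemma}\label{lem:normal}
Assume that $k$ is infinite and $\cP \neq 1$.

\begin{enumerate}

\item[{\rm (i)}] There is a nontrivial homomorphism $\bG_a \to U$ whose
image is centralized by $U(k)$.

\item[{\rm (ii)}] If $U$ is normal in a linear group $G$ in which $G(k)$
is dense, then $G$ has a nontrivial split normal subgroup.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) For $\pi \neq 1$ in $\cP$, let $r \geq 1$ be the index of the first
nonzero superdiagonal $(\pi_{i,i+r})_i$ of $\pi$, and let $d$ be the largest
degree of an entry of that superdiagonal. Choose $\pi$ with $r$ maximal,
and among these with $d$ minimal.

The matrices of $U_n$ whose first $r-1$ superdiagonals vanish form a
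normal subgroup. On this subgroup, the $r$th superdiagonal is additive,
and invariant under conjugation by $U_n$. Given $u \in U(k)$ and $a \in k$,
consider the following elements of $\cP$, which both lie in this subgroup:
\[ u \, \pi(t) \, u^{-1} \, \pi(t)^{-1}, \qquad
\pi(t+a) \, \pi(a)^{-1} \, \pi(t)^{-1}. \]
The $r$th superdiagonal of the first one is zero. That of the second one
has entries $q(t+a) - q(a) - q(t)$ with $q = \pi_{i,i+r}$, and these are
zero or of degree less than $d$. By the choice of $\pi$, both elements are
trivial. So $U(k)$ centralizes $\pi$, and $\pi(t+a) = \pi(t) \pi(a)$ for
all $a \in k$. As $k$ is infinite, $\pi$ is a homomorphism.

(ii) Consider all the homomorphisms $\bG_a^m \to U$, for varying $m$, whose
image is centralized by $U(k)$. Any two of them, $\varphi$ and $\psi$,
have commuting images, since $k$-points are dense in the image of $\psi$.
Hence $(x,y) \mapsto \varphi(x) \psi(y)$ is again such a homomorphism.
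As the images are smooth and connected, an image $N$ of maximal dimension
contains all the others. Conjugation by $G(k)$ permutes the images, and
thus normalizes $N$. By density, $N$ is normal in $G$. Finally, $N$ is
nontrivial by (i), and split as a quotient of some $\bG_a^m$.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}
\label{sec:end}

Let $G \neq 1$ be very special. We show that $G$ is split by induction
on its dimension. By Lemmas \ref{lem:dense} and \ref{lem:solv}, $G$ is
connected, linear and solvable. Take $T$ as in (D), and let $k'$ be the
perfect closure of $k$. Then $T_{k'}$ is a quotient of $G_{k'}$, and is split
by Lemma \ref{lem:tori}. Since $k$ and $k'$ have the same absolute Galois
group, $T$ is split. If $k$ is perfect, it now follows from (D) that $G$
is split.

So let $k$ be imperfect, of characteristic $p$. Then $k$ is infinite,
and $G(k)$ is dense by Lemma \ref{lem:dense}. It suffices to find
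a nontrivial split normal subgroup $N$ of $G$, for then $G/N$ is split by
induction, and so is $G$. By Lemmas \ref{lem:poly} and \ref{lem:normal},
such an $N$ exists as soon as we have a unipotent normal subgroup $U$ and
an element of $U(k(t))$ with a pole.

If $T = 1$, then $G$ is unipotent. Every element of the nontrivial group
$G(k)$ has $p$-power order, so one of them has order $p$.
Lemma \ref{lem:pole} gives an element with a pole, and we take $U = G$.

If $T \neq 1$, choose an embedding $\lambda : \bG_m \to T$. If its image
is central in $G$, we take this image for $N$. Otherwise, by density,
some $g \in G(k)$ does not centralize it. Then
\[ \gamma(t) = \lambda(t) \, g \, \lambda(t)^{-1} \, g^{-1} \]
is a nonconstant morphism from $\bG_m$ to the unipotent normal subgroup
$U = \cD(G)$. As $U$ is affine, $\gamma$ does not extend to $\bP^1$.
Hence $\gamma(t)$ or $\gamma(t^{-1})$ has a pole, and the proof is complete.
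\qed

\begin{remark}\label{rem:tan}
The same arguments prove the theorem of \cite{Tan}: a smooth unipotent
group $G$ is split if all $G$-torsors over extensions of $k$ are trivial.
Indeed, the linear case of Lemma \ref{lem:dense} and Lemma \ref{lem:pole}
use only this hypothesis. So $G$ is connected, and by (D) we may assume
that $k$ is imperfect and $G \neq 1$. Then $G(k)$ is dense, and Lemmas
\ref{lem:pole}, \ref{lem:poly} and \ref{lem:normal}~(i) yield a central
subgroup $N \simeq \bG_a$. Since $H^2(K,\bG_a) = 0$ for every field $K$,
torsors under $G/N$ lift to $G$, and hence are trivial. One concludes
by induction.
\end{remark}

\end{document}
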